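\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}

\title[Invariant differential operators and Smith algebras]{Invariant differential operators on a Jordan algebra and Smith algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be the determinant, of degree $r$, of a simple complex Jordan algebra $V$. Put $X=\Delta(x)$, $Y=\Delta(\partial)$, and let $E$ be the Euler operator. Rubenthaler proved that the differential operators on $V$ which are invariant under the derived structure group form a quotient of a generalized Smith algebra over their center, with generators $X,Y,E$. We give an elementary proof. It rests on the fact that $P(s)=X^{1-s}YX^{s}$ is a polynomial in $s$, and that $P((t-E)/r)$ is a polynomial in $t$ with central coefficients. The Harish-Chandra isomorphism, $b$-functions, Capelli operators and the structure theory of Smith algebras are not used.
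\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider on $\C^N$ the operators $X=\frac12\sum x_j^2$, $Y=\frac12\sum\partial_j^2$ and $H=E+\frac N2$, where $E$ is the Euler operator. They span a copy of $\mathfrak{sl}_2$, and
\begin{equation}\label{casimir}
XY=\tfrac14H(H-2)+C,
\end{equation}
where the Casimir operator $C$ commutes with all three. Thus $XY$ is a polynomial in $E$ with central coefficients.

Rubenthaler \cite{Ru1} showed that this persists when the quadratic form is replaced by the determinant $\Delta$ of a simple complex Jordan algebra $V$, that is, by the relative invariant of a regular prehomogeneous vector space $(G,V)$ of commutative parabolic type. Let $r=n+1$ be the degree of $\Delta$. Let $\T$ be the algebra generated by $X=\Delta(x)$, $X^{-1}$, $Y=\Delta(\partial)$ and $E$, let $\T_0$ be its part of degree zero, and let $\Z$ be its center. His main theorem (\cite{Ru1}, Theorem 7.3.2) says that $XY=u(E)$ for a unique $u\in\Z[t]$, and that
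$$[E,X]=rX,\qquad [E,Y]=-rY,\qquad XY=u(E),\qquad YX=u(E+r)$$
are defining relations for the $\Z$-algebra $\T_0[X,Y]$. He also identifies this algebra with the algebra $\D(V)^{G'}$ of operators invariant under $G'=[G,G]$. We reprove both statements.

The crucial point is that $\T_0$ is a polynomial ring in $E$ over $\Z$. In \cite{Ru1} this is transported from a decomposition of symmetric polynomials, by means of the Harish-Chandra isomorphism and the explicit $b$-function of $Y$. The later papers \cite{Ru2}, \cite{Ru3} treat a class of multiplicity free spaces by the same plan, using Knop's Harish-Chandra isomorphism \cite{Kn}. The generation of $\D(V)^{G'}$ by $X$, $Y$ and $\D(V)^G$, found independently by Levasseur \cite{L}, is obtained in \cite{Ru1} from Capelli operators and a theorem of Yan \cite{Y}.

Here the crucial point comes from a formula. For $D\in\T_0$ the operator $X^{-s}DX^s$ depends polynomially on $s$. Conjugation by $X$ increases both $s$ and $E/r$ by $1$, so the substitution $s=(t-E)/r$ gives a polynomial in $t$ with central coefficients. Its value at $t=E$ is $D$.

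\subsection{}
The paper is organized as follows.

Section 2 lists the classical facts on Jordan algebras that we take for granted. The main ones are the absence of multiplicities in $\C[V]$ and the spectral theorem. No result of \cite{Ru1}, \cite{Ru2}, \cite{Ru3} or \cite{L} is assumed.

In Section 3 we prove that $\T_0=\Z[E]$. The substitution above is the analogue for an automorphism of the classical slice argument for locally nilpotent derivations (see \cite{D}, \S4.7). Our observation is that it applies here, with $E$ as the slice.

In Section 4 we prove that $\T_0[X,Y]=\D(V)^{G'}$ by restricting principal symbols to pairs of diagonal elements, in the manner of Chevalley's restriction theorem. The use of the operators $X^{1-s}YX^s$ as generators is not new: see \cite{Y}, \cite{FK} (Chapter XIV) and \cite{Ru1}, where they are traced to Selberg.

Section 5 gives the presentation. Its proof needs only Section 3 and the usual reduction of words in a generalized Weyl algebra \cite{Ba}, which is also a step in \cite{Ru1}.

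\section{Jordan algebras}

The reference for this section is \cite{FK}, mainly Chapters III, IV and VIII.

\subsection{The determinant and the structure group}\label{group}
Let $V$ be a simple complex Jordan algebra of rank $r=n+1$, with unit $\one$. Its determinant $\Delta$ is homogeneous of degree $r$. We identify $V$ with $V^*$ by the trace form. Let $G$ be the identity component of the structure group and let $G'=[G,G]$. The group $G$ is reductive and stable under transposition, and $G=\C^*G'$, where $\C^*$ is the group of homotheties. One has $\Delta(gx)=\chi(g)\Delta(x)$ for a character $\chi$ of $G$, and $G\one$ is the open set $\Omega=\{\Delta\neq0\}$. As $\chi(\lambda)=\lambda^r$ for $\lambda\in\C^*$, the group $G'$ is the identity component of $\ker\chi$.

The $G$-module $\C[V]$ is multiplicity free (\cite{Sc}; \cite{FK}, Theorem XI.2.4). Indeed a Borel subgroup has an open orbit in $V$, so two highest weight vectors of equal weight have a constant ratio.

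By the Koecher-Tits construction these pairs $(G,V)$ are the pairs $(G,V^+)$ of \cite{Ru1}, and the polynomials $\Delta_0$, $\Delta_0^*$ used there become nonzero multiples of $\Delta$. Such constants change none of the algebras or arguments below.

\subsection{Diagonal elements}\label{diagonal}
Write $V$ as the complexification of a simple Euclidean Jordan algebra $V_\R$. Fix a Jordan frame $c_1,\dots,c_r$ of $V_\R$, that is, a system of orthogonal primitive idempotents with sum $\one$. Put $A=\bigoplus\C c_i$, and write $x=\sum x_ic_i$ for $x\in A$. For matrices, $A$ is the space of diagonal matrices. The following facts are used only in Section 4.

\smallskip
a) For $x\in A$ one has $\Delta(x)=\prod x_i$. For $x\in\Omega$ the gradient of $\Delta$ at $x$ is $\Delta(x)x^{-1}$ (\cite{FK}, Theorem III.1.2 and Proposition III.4.2).

\smallskip
b) For $a\in A$ let $L(a)$ be the Jordan multiplication by $a$. Then $\exp L(a)$ is a symmetric element of $G$ which sends $c_i$ to $e^{a_i}c_i$.

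\smallskip
c) The identity component $K$ of $\operatorname{Aut}(V_\R)$ is a subgroup of $G$ which fixes $\one$ and preserves the trace form. It is transitive on ordered Jordan frames, and every element of $V_\R$ lies in the span of some Jordan frame (\cite{FK}, Corollary IV.2.7 and Theorem III.1.2). Hence $V_\R\subset KA$, and every permutation of the $c_i$ is induced by an element of $K$.

\smallskip
The groups $K$ and $\{\exp L(a)\mid a\in A,\ \sum a_i=0\}$ are connected and lie in $\ker\chi$, because $\chi(g)=\Delta(g\one)$. They are therefore subgroups of $G'$.

\section{The algebra $\T$ and its center}

\subsection{Definitions and first properties}
Let $\D(V)$ and $\D(\Omega)$ be the algebras of differential operators with coefficients in $\C[V]$ and in $\C[\Omega]=\C[V][\Delta^{-1}]$. They have no zero divisors, since principal symbols multiply. Put $X=\Delta(x)$ and $Y=\Delta(\partial)$, and let $E$ be the Euler operator. These operators are $G'$-invariant, and
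\begin{equation}\label{euler}
[E,X]=rX,\qquad [E,Y]=-rY.
\end{equation}
The subalgebra $\T$ of $\D(\Omega)^{G'}$ generated by $X,X^{-1},Y,E$ is therefore graded:
$$\T=\bigoplus_{p\in\mathbb Z}\T_p,\qquad \T_p=\{D\in\T\mid [E,D]=prD\}=\T_0X^p.$$
We denote by $\Z$ the center of $\T$, and by $\T_0[X,Y]$ the subalgebra generated by $\T_0$, $X$ and $Y$. The next lemma is the standard application of Schur's lemma (compare \cite{HU}, \cite{Ru1}).

\begin{lemma}\label{comm}
The algebra $\T_0$ is commutative and contained in $\D(V)^G$.
\end{lemma}

\begin{proof}
The elements of $\T_0$ commute with $G'$ and with the homotheties, hence with $G$. The $G$-module $\C[\Omega]$ is multiplicity free, being the increasing union of the multiplicity free modules $\Delta^{-m}\C[V]$. So the elements of $\T_0$ act by scalars on every irreducible submodule. They therefore commute with each other and preserve $\C[V]$. An operator $\sum a_\alpha\partial^\alpha$ which preserves $\C[V]$ has polynomial coefficients: apply it to $x^\alpha$ and use induction on $|\alpha|$.
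\end{proof}

\subsection{Conjugation by $X$}
Let $\theta$ be the automorphism $D\mapsto X^{-1}DX$ of $\T_0$. Then
\begin{equation}\label{theta}
\theta(E)=E+r,\qquad \theta(XY)=YX,\qquad \Z=\{D\in\T_0\mid\theta(D)=D\}.
\end{equation}
For the last equality, note that a central element commutes with $E$ and $X$. Conversely a fixed point of $\theta$ commutes with $X^{\pm1}$ and with $\T_0$, and these generate $\T$.

The operator $(\theta-1)D=X^{-1}[D,X]$ is zero or has smaller order than $D$, because $X$ is the multiplication by a function. Hence for $D\in\T_0$ the sum
$$P_D(s)=\sum_{k\geq0}\binom sk(\theta-1)^kD$$
is finite and defines an element of $\T_0[s]$. By the binomial formula,
\begin{equation}\label{newton}
P_D(m)=\theta^m(D)\qquad(m\in\N).
\end{equation}
We will use several times that a polynomial with coefficients in a complex vector space is determined by its values on $\N$.

\begin{prop}\label{slice}
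For every $D\in\T_0$ there is a unique $u_D\in\Z[t]$ such that $D=u_D(E)$. It is given by
$$u_D(t)=P_D\Big(\frac{t-E}{r}\Big).$$
\end{prop}

\begin{proof}
As $\T_0$ is commutative, the formula defines an element of $\T_0[t]$, and $u_D(E)=P_D(0)=D$. Let $\theta$ act on polynomials through their coefficients. By \eqref{newton} we have $(\theta P_D)(s)=P_D(s+1)$, so that
$$(\theta u_D)(t)=P_D\Big(\frac{t-(E+r)}{r}+1\Big)=u_D(t).$$
Thus $u_D\in\Z[t]$.

For uniqueness, suppose that $v\in\Z[t]$ and $v(E)=0$. Applying $\theta^m$ gives $v(E+rm)=0$ for all $m\in\N$. Hence $v(E+rs)=0$ in $\T_0[s]$, and the substitution $s=(t-E)/r$ gives $v=0$.
\end{proof}

\begin{rem}
For the quadratic form of the introduction, $P_{XY}(s)=XY+sH+s(s-1)$. The formula gives $u_{XY}(t)=\frac14h(h-2)+C$ with $h=t+\frac N2$, and we recover \eqref{casimir}.
\end{rem}

\section{Invariant differential operators}

\subsection{Restriction to the diagonal}
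Symbols of elements of $\D(V)$ are polynomials in $(x,\xi)\in V\times V$, on which $G$ acts by $g(x,\xi)=(gx,{}^tg^{-1}\xi)$. On $A\times A$, let $\varepsilon_k$ be the $k$-th elementary symmetric function of $x_1\xi_1,\dots,x_r\xi_r$.

\begin{lemma}\label{restriction}
Let $F$ be a $G'$-invariant polynomial on $V\times V$.

1) If $F$ vanishes on $A\times A$, then $F=0$.

2) The restriction of $F$ to $A\times A$ is a polynomial in $\prod x_i$, $\prod\xi_i$, $\varepsilon_1,\dots,\varepsilon_r$.
\end{lemma}

\begin{proof}
1) By \ref{diagonal} c), $F$ vanishes on $\C\one\times V_\R$, hence on $\C\one\times V$. It then vanishes on $G'(\C^*\one\times V)=\Omega\times V$, which is dense.

2) By \ref{diagonal} b), the restriction is invariant under $(x_i,\xi_i)\mapsto(e^{a_i}x_i,e^{-a_i}\xi_i)$ whenever $\sum a_i=0$. So in each of its monomials $x^\alpha\xi^\beta$ the difference $\alpha_i-\beta_i$ is independent of $i$. The restriction thus has a unique expression
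$$\sum_{p\geq0}\Big(\prod x_i\Big)^p\phi_p(x_1\xi_1,\dots,x_r\xi_r)+\sum_{q>0}\Big(\prod\xi_i\Big)^q\psi_q(x_1\xi_1,\dots,x_r\xi_r)$$
with polynomials $\phi_p,\psi_q$. By \ref{diagonal} c) it is invariant under permutations of the indices, so all the $\phi_p$ and $\psi_q$ are symmetric.
\end{proof}

\subsection{Identification of $\T_0[X,Y]$}
If $D\in\D(V)$ has order at most $m$, let $\sigma_m(D)$ be the restriction to $A\times A$ of its symbol of order $m$. By \ref{diagonal} a),
$$\sigma_0(X)=\prod x_i,\qquad \sigma_r(Y)=\prod\xi_i.$$

\begin{lemma}\label{lift}
For $1\leq k\leq r$, the coefficient $C_k\in\T_0$ of $s^{r-k}$ in $P_{XY}(s)$ has order at most $k$, and $\sigma_k(C_k)=\varepsilon_k$.
\end{lemma}

\begin{proof}
In orthonormal coordinates, $X^{-m}\partial_jX^m=\partial_j+m(\partial_j\Delta)/\Delta$. By \eqref{newton} and \ref{diagonal} a) it follows that
$$P_{XY}(s)=\Delta(x)\,\Delta(\partial+sx^{-1}).$$
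On expanding, each term containing $s^{r-k}$ has exactly $k$ factors $\partial_j$. Hence $C_k$ has order at most $k$, and its symbol of order $k$ is the coefficient of $s^{r-k}$ in $\Delta(x)\Delta(\xi+sx^{-1})$. For $x\in A\cap\Omega$ and $\xi\in A$ this product equals $\prod(x_i\xi_i+s)$.
\end{proof}

\begin{theorem}\label{invariants}
One has $\T_0[X,Y]=\D(V)^{G'}$, $\T_0=\D(V)^G$ and $\T=\D(\Omega)^{G'}$.
\end{theorem}

\begin{proof}
Lemma \ref{comm} gives $\T_0[X,Y]\subset\D(V)^{G'}$. Conversely let $D\in\D(V)^{G'}$ have order at most $m$. By Lemma \ref{restriction} 2), $\sigma_m(D)$ is a linear combination of monomials in $\prod x_i$, $\prod\xi_i$ and the $\varepsilon_k$. By homogeneity we may take all these monomials of degree $m$ in $\xi$. Replacing their factors by $X$, $Y$ and the $C_k$, we obtain $D'\in\T_0[X,Y]$ of order at most $m$ with $\sigma_m(D')=\sigma_m(D)$. By Lemma \ref{restriction} 1), the invariant operator $D-D'$ is zero or has order less than $m$. The first equality follows by induction on $m$.

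The second follows by taking the parts of degree zero. The third follows because any $D\in\D(\Omega)^{G'}$ satisfies $X^pD\in\D(V)^{G'}$ for large $p$.
\end{proof}

\section{The presentation of $\T_0[X,Y]$}

\subsection{Smith algebras and their quotients}
We keep the notation of \cite{Ru1}, with $r=n+1$. For ${\bf R}=\C$ the first algebra below is the one studied by Smith \cite{Sm}.

\begin{definition}
Let ${\bf R}$ be a commutative $\C$-algebra and let $f,u\in{\bf R}[t]$. The generalized Smith algebra $S({\bf R},f,n)$ is the ${\bf R}$-algebra with generators $x,y,e$ and relations
$$[e,x]=rx,\qquad[e,y]=-ry,\qquad[y,x]=f(e).$$
The ${\bf R}$-algebra $U({\bf R},u,n)$ has generators $x,y,e$ and relations
$$[e,x]=rx,\qquad[e,y]=-ry,\qquad xy=u(e),\qquad yx=u(e+r).$$
\end{definition}

If $f(t)=u(t+r)-u(t)$, a comparison of the relations shows that $U({\bf R},u,n)$ is the quotient of $S({\bf R},f,n)$ by the two-sided ideal generated by $xy-u(e)$.

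\subsection{The main theorem}

\begin{theorem}[Rubenthaler]\label{main}
Let $u=u_{XY}$ be the unique element of $\Z[t]$ such that $XY=u(E)$. There is a unique isomorphism of $\Z$-algebras
$$\varphi:U(\Z,u,n)\longrightarrow\T_0[X,Y]=\D(V)^{G'}$$
which sends $x,y,e$ to $X,Y,E$.
\end{theorem}

\begin{proof}
Proposition \ref{slice} provides $u$. Applying $\theta$ to $XY=u(E)$ gives $YX=u(E+r)$, by \eqref{theta}. Together with \eqref{euler}, this shows that there is a unique homomorphism $\varphi$ with the prescribed values. It maps onto $\T_0[X,Y]$ because $\T_0=\Z[E]$.

In $U(\Z,u,n)$ we have $xv(e)=v(e-r)x$ and $yv(e)=v(e+r)y$ for $v\in\Z[t]$, so polynomials in $e$ can be moved to the left of any word. A word in $x,y$ which involves both letters contains $xy$ or $yx$, and this pair can be replaced by a polynomial in $e$. By induction on the length of words, every element of $U(\Z,u,n)$ is a finite sum
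$$w=\sum_{p\geq0}v_p(e)x^p+\sum_{q>0}v_{-q}(e)y^q,\qquad v_j\in\Z[t].$$
Suppose that $\varphi(w)=0$. The terms $v_p(E)X^p\in\T_p$ and $v_{-q}(E)Y^q\in\T_{-q}$ have distinct degrees, so each of them is zero. As $\T$ has no zero divisors, $v_j(E)=0$ for all $j$. By Proposition \ref{slice} all the $v_j$ are zero, and $w=0$.
\end{proof}

\begin{rem}
The ring $\Z$ is also the center of $\T_0[X,Y]$. Indeed a central element of this algebra commutes with $E$ and $X$, and so lies in $\Z$ by \eqref{theta}.
\end{rem}

\begin{rem}
Let $(G,V)$ be any multiplicity free space with a relative invariant $\Delta$ of degree $r>0$, and put $Y=\Delta^*(\partial)$, where $\Delta^*$ is the dual relative invariant. Take $\T_0=\D(\Omega)^G$ and $\T=\bigoplus_p\T_0X^p$. The arguments of Sections 3 and 5 still apply, and give $\T_0=\D(V)^G=\Z[E]$ and $\T_0[X,Y]\simeq U(\Z,u_{XY},r-1)$. This covers the presentation of $\T_0[X,Y]$ in \cite{Ru2} and \cite{Ru3}.

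We do not claim the equality with $\D(V)^{G'}$ in that generality. For $SL_2\times(\C^*)^2$ acting on pairs $(v,w)\in\C^2\oplus\C^2$, the operator $v_1\partial_{w_1}+v_2\partial_{w_2}$ is $G'$-invariant and of degree zero, but it is not $G$-invariant.
\end{rem}

\end{document}
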